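\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=3.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\title{Coherent states and projective modules\\ over noncommutative orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Chakraborty gives a condition under which a fundamental projective module over a noncommutative torus $A_\theta$ extends to the crossed product by a finite cyclic group $F$, and computes the trace of the extension. We give a short, self-contained proof. The time-frequency shifts of a suitable Gaussian span a dense subspace of the module, and $F$ acts by permuting them. One application of Plancherel's theorem yields the density, the projectivity and the trace. The proof works for non-cyclic finite groups as well, and under a weaker hypothesis.
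\end{abstract}

\maketitle

\section*{Introduction}

Let $\theta$ be a real skew-symmetric $n\times n$ matrix, $n\ge 2$. The noncommutative torus $A_\theta$ is the universal C*-algebra on unitaries $U_l$, $l\in\Z^n$, with
\[
U_lU_m=e^{\pi i\, l\cdot\theta m}\,U_{l+m}.
\]
The group $\Sp(n,\Z,\theta)=\{W\in\GL(n,\Z):W^t\theta W=\theta\}$ acts on it by $\alpha_W(U_l)=U_{Wl}$. The crossed product $A_\theta\rtimes F$ by a finite subgroup $F$ is called a \emph{noncommutative orbifold}. Such algebras were studied in \cite{ELPW10} for $n=2$, and in \cite{JL15} in higher dimensions. Their classification requires the range of the canonical trace $\Tr^F$ on $\K_0(A_\theta\rtimes F)$.

For the torus itself, the range was found by Elliott \cite[Theorem 3.1]{Ell84}. Given $I=(i_1<\dots<i_{2p})$, let $M^\theta_I$ be the corresponding principal submatrix of $\theta$. Then
\begin{equation}\label{eq:elliott}
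\Tr(\K_0(A_\theta))=\Z+\sum_I \pf(M_I^\theta)\,\Z .
\end{equation}
Each non-zero pfaffian in this sum is, up to sign, the trace of one of Rieffel's modules \cite{Rie88}, the \emph{fundamental projective module} $\E_I^\theta$. Chakraborty proved the following result about these modules. The matrix $g_{I,\Sigma}$ and the subgroup $\mathcal R$ of $\mathrm{SO}(n,n|\Z)$ are recalled in Subsection~\ref{sec:condition}.

\begin{theorem}[{\cite{Cha23}, Theorem 0.1 of the arXiv version}]\label{thm:A}
Let $W\in\Sp(n,\Z,\theta)$ have finite order $N$, and put $F=\langle W\rangle$. If $\pf(M_I^\theta)\ne0$ and $g_{I,\Sigma}Fg_{I,\Sigma}^{-1}\subset\mathcal R$, then the $A_\theta$-module $\E_I^\theta$ extends to a finitely generated projective module over $A_\theta\rtimes F$, and $\frac1N\pf(M_I^\theta)\in\Tr^F(\K_0(A_\theta\rtimes F))$.
\end{theorem}

The original proof lifts $F$ to the complex metaplectic group, using $\mathrm H^2(F,\mathbb S^1)=0$, and starts from the covariance theorem of Chakraborty and Luef \cite{CL19} for $\mathscr S(\R^p)$. A block computation carries this over to $\mathscr S(\R^p\times\Z^q)$. Projectivity and the trace then come from Rieffel's theorems and the Green--Julg map. Recently Chakraborty and Kundu \cite{CK26} made a larger class of Heisenberg bimodules equivariant, for cyclic groups whose generator does not have the eigenvalue $1$. They construct a symplectic automorphism of the phase space, implement it by Weil's theorem, and correct the implementing unitary so that it has the right order.

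The proof below uses none of these results. Beyond the definition of $\E_I^\theta$ as a Hilbert module, it needs only linear algebra, the Fourier transform of a Gaussian, and Plancherel's theorem. It also proves more. Write $\R^I$ for the span of the coordinate vectors indexed by $I$.

\begin{theorem}[Theorems \ref{thm:extend} and \ref{thm:trace}]\label{thm:B}
Let $F$ be any subgroup of $\Sp(n,\Z,\theta)$ of finite order $N$. If $\pf(M_I^\theta)\neq0$ and $\R^I$ is $F$-invariant, then $\E_I^\theta$ extends to a finitely generated projective module over $A_\theta\rtimes F$, of trace $\frac1N|\pf(M_I^\theta)|$.
\end{theorem}

The hypothesis of Theorem~\ref{thm:A} makes $\R^I$ invariant (Lemma~\ref{lem:condition}), so Theorem~\ref{thm:B} contains Theorem~\ref{thm:A}.

The idea is to describe the action on a spanning set instead of on arbitrary functions. We choose a Gaussian $\phi$ adapted to $F$ and consider its time-frequency shifts $\phi_v$, the \emph{coherent states}. Their inner products are visibly $F$-equivariant, so $\phi_v\mapsto\phi_{Wv}$ is isometric. The group law holds automatically, and there are no phases to correct. Everything else follows from the identity
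\[
\xi=|\pf(M_I^\theta)|\int_{[0,1]^{2p}}\phi_v\,\langle\phi_v,\xi\rangle\,dv,\qquad \xi\in\E_I^\theta .
\]

The ingredients are classical, and what is offered here is their use for this theorem. That the unitary group acts by permuting coherent states is a basic feature of Bargmann's model \cite{Bar61}, \cite{Fol89}; it is the reason the complex metaplectic extension splits over that group. The Gaussian computation and Moyal's identity, both reproved below, can be found in \cite{Fol89}. Gaussians in Heisenberg modules were used by Boca \cite{Boc99} to construct Fourier-invariant projections. They are the theta vectors of Schwarz \cite{Sch01}, and their inner products are Manin's quantum theta functions \cite{Man04}; see \cite{CYK05} for their symmetries. Computing a dimension by integrating over a fundamental domain goes back to Atiyah and Schmid \cite{AS77}. Finite generation of Heisenberg-type modules was obtained by a sampling argument in \cite{BEV22}.

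Sections~\ref{sec:orbifolds} and~\ref{sec:modules} fix conventions and recall the modules. Section~\ref{sec:coherent} constructs the extension. Section~\ref{sec:trace} computes its trace and gives some applications.

\textbf{Notation}: $e(x)=e^{2\pi i x}$, and $(f\,|\,g)=\int\bar f g$ is the $L^2$ inner product. All modules are right modules, and inner products are linear in the second variable.

\section{Noncommutative tori and their orbifolds}\label{sec:orbifolds}

For $v,w\in\R^n$ put $\omega(v,w)=e(v\cdot\theta w/2)$. Then $A_\theta$ is the twisted group C*-algebra $C^*(\Z^n,\omega)$. This is the normalisation dictated by the module formulas of \cite{Cha23}; the opposite sign convention amounts to replacing $\theta$ by $-\theta$. The canonical trace $\Tr(\sum a_lU_l)=a_0$ is faithful, and $\Tr(a^*a)=\sum|a_l|^2$.

Let $F\subset\Sp(n,\Z,\theta)$ have finite order $N$. The elements of $A_\theta\rtimes F$ are the sums $\sum_{W\in F}a_W\delta_W$ with $a_W\in A_\theta$, and
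\[
\delta_V\delta_W=\delta_{VW},\qquad \delta_Wa=\alpha_W(a)\delta_W,\qquad \Tr^F\Big(\sum_W a_W\delta_W\Big)=\Tr(a_{\id}).
\]
The trace of a finitely generated projective module is the sum of the traces of the diagonal entries of an idempotent matrix representing it.

We will change the basis of $\Z^n$ as follows. If $R\in\GL(n,\Z)$ and $\theta=R^t\theta'R$, then $U_l\mapsto U_{Rl}$ is a trace-preserving isomorphism $A_\theta\to A_{\theta'}$, and it carries $\alpha_W$ to $\alpha_{RWR^{-1}}$.

\section{The fundamental projective modules}\label{sec:modules}

\subsection{Rieffel's construction}
First let $I=(1,\dots,2p)$ and $n=2p+q$. Split $\theta=(\theta_{jk})_{j,k=1,2}$ into blocks accordingly, and assume that $\theta_{11}=M_I^\theta$ is invertible. On $\R^p\times\R^p$ consider the symplectic form
\[
\beta\big((a,b),(a',b')\big)=a\cdot b'-b\cdot a'.
\]
Fix any real matrix $T_{11}$ with $\beta(T_{11}x,T_{11}y)=x\cdot\theta_{11}y$ for all $x,y\in\R^{2p}$. Taking determinants gives
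\[
\kappa:=|\pf(\theta_{11})|=|\det T_{11}|.
\]

Let $M=\R^p\times\Z^q$ and $D=\R^{2p}\times\Z^q\subset\R^n$, each with the product of Lebesgue and counting measure. For $v=(v_1,v_2)\in D$ put
\[
(a_1,b_1)=T_{11}v_1,\qquad a=(a_1,v_2),\qquad b=(b_1,\ \theta_{21}v_1+\tfrac12\theta_{22}v_2),
\]
and define an $L^2$-unitary operator on the Schwartz space $\mathscr S(M)$ by
\begin{equation}\label{eq:shift}
(fU_v)(x)=e\big((x-a/2)\cdot b\big)\,f(x-a).
\end{equation}
If $(a',b')$ corresponds to $w\in D$, then $a\cdot b'-b\cdot a'=v\cdot\theta w$. Substitution in \eqref{eq:shift} therefore gives
\begin{equation}\label{eq:weyl}
(fU_v)U_w=\omega(v,w)\,fU_{v+w},\qquad v,w\in D.
\end{equation}
The module $\E=\E_I^\theta$ is, by definition, the Hilbert $A_\theta$-module obtained by completing $\mathscr S(M)$, with the action \eqref{eq:shift} for $v\in\Z^n$ and the inner product
\begin{equation}\label{eq:inner}
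\langle f,g\rangle=\sum_{l\in\Z^n}(fU_l\,|\,g)\,U_l ;
\end{equation}
see \cite{Rie88}, \cite{Cha23}. Note that $\Tr\langle f,g\rangle=(f\,|\,g)$. We do not assume that $\E$ is finitely generated or projective.

For general $I$, choose a permutation $\Sigma$ with $\Sigma(k)=i_k$ for $k\le 2p$. Let $R_\Sigma$ be the permutation matrix sending the $\Sigma(k)$-th coordinate vector to the $k$-th. Then $\E_I^\theta$ is the above module for $R_\Sigma\theta R_\Sigma^t$, transported to $A_\theta$ by the change of basis $R_\Sigma$. This change of basis is equivariant and takes $\R^I$ to $\R^{2p}\times0$. So it suffices to prove Theorem~\ref{thm:B} for $I=(1,\dots,2p)$.

\subsection{The conjugacy condition}\label{sec:condition}
For $R\in\GL(n,\Z)$ let $\rho(R)=\operatorname{diag}(R,(R^t)^{-1})$, and put $\mathcal R=\rho(\GL(n,\Z))$. Let $\sigma_{2p}$ be the $2n\times2n$ permutation matrix exchanging the coordinates $k$ and $n+k$ for each $k\le2p$. Then $g_{I,\Sigma}=\sigma_{2p}\,\rho(R_\Sigma)$. In Theorem~\ref{thm:A}, an element $W$ of $F$ is identified with $\rho(W^t)$.

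\begin{lemma}\label{lem:condition}
If $g_{I,\Sigma}\,\rho(W^t)\,g_{I,\Sigma}^{-1}\in\mathcal R$, then $W\R^I=\R^I$.
\end{lemma}

\begin{proof}
The matrix in question is $\sigma_{2p}\rho(V^t)\sigma_{2p}$ with $V=R_\Sigma WR_\Sigma^{-1}$. For $k\le 2p<m\le n$, its $(n+k,m)$ entry is $V_{mk}$. This entry vanishes, because elements of $\mathcal R$ are block diagonal. Hence $V$ preserves $\R^{2p}\times 0$.
\end{proof}

\section{Coherent states and modules over orbifolds}\label{sec:coherent}

In this section $I=(1,\dots,2p)$, $\theta_{11}$ is invertible, and $F\subset\Sp(n,\Z,\theta)$ is a group of finite order $N$ preserving $\R^{2p}\times0$. Each $W\in F$ is thus a block upper triangular integer matrix. Hence $WD=D$, and the upper left block $W_1$ preserves $\theta_{11}$. The matrices $T_{11}W_1T_{11}^{-1}$ form a finite group $G$ preserving $\beta$.

\subsection{An invariant Gaussian}

\begin{lemma}\label{lem:gauss}
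There are a $G$-invariant positive definite quadratic form $Q$ on $\R^p\times\R^p$ and a function $\gamma\in\mathscr S(\R^p)$ such that, for all $a,b\in\R^p$,
\[
\int_{\R^p}\overline{\gamma(x)}\,e\big((x-a/2)\cdot b\big)\,\gamma(x-a)\,dx=e^{-\pi Q(a,b)/2}.
\]
\end{lemma}

\begin{proof}
Choose a $G$-invariant inner product $[\cdot,\cdot]$ and write $\beta(z,z')=[Cz,z']$. The operator $C$ is invertible and skew-adjoint, and commutes with $G$. So $j=C|C|^{-1}$ is orthogonal, commutes with $C$, and satisfies $j^2=-1$. The form
\[
h(z,z')=\beta(z,jz')=[\,|C|z,z']
\]
is a $G$-invariant inner product, and $j$ preserves both $\beta$ and $h$. Put $Q(z)=h(z,z)$.

The form $\beta$ vanishes on $\ell=0\times\R^p$. Hence it vanishes on $j\ell$, and $j\ell$ is $h$-orthogonal to $\ell$. It follows that $j\ell=\{(a,Xa):a\in\R^p\}$ for a symmetric matrix $X$. Define $Y$ by $j(a,Xa)=(0,Ya)$. Then $h((a,Xa),(a',Xa'))=a\cdot Ya'$, so $Y$ is symmetric and positive definite. The orthogonal decomposition $(a,b)=(a,Xa)+j(c,Xc)$, with $c=Y^{-1}(b-Xa)$, gives
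\[
Q(a,b)=a\cdot Ya+(b-Xa)\cdot Y^{-1}(b-Xa).
\]
Take $\gamma(x)=\det(2Y)^{1/4}e^{-\pi x\cdot(Y-iX)x}$. After replacing $x$ by $x+a/2$, the integral in the statement becomes
\[
e^{-\pi a\cdot Ya/2}\,\det(2Y)^{1/2}\int_{\R^p}e^{-2\pi x\cdot Yx}\,e\big(x\cdot(b-Xa)\big)\,dx=e^{-\pi Q(a,b)/2}.\qedhere
\]
\end{proof}

In particular $\|\gamma\|_2=1$. Let $\phi\in\mathscr S(M)$ equal $\gamma$ on $\R^p\times0$ and vanish elsewhere. The \emph{coherent states} are the unit vectors $\phi_v=\phi U_v$, $v\in D$. By \eqref{eq:shift} and Lemma~\ref{lem:gauss},
\[
\Phi(v):=(\phi\,|\,\phi_v)=\begin{cases}e^{-\pi Q(T_{11}v_1)/2},& v_2=0,\\ 0,& v_2\ne0.\end{cases}
\]
This function is $F$-invariant, since $F$ preserves both $\R^{2p}\times 0$ and its complement in $D$, and $Q$ is $G$-invariant. From \eqref{eq:weyl} we get
\begin{equation}\label{eq:move}
\phi_vU_l=\omega(v,l)\,\phi_{v+l},\qquad (\phi_v\,|\,\phi_w)=\omega(v,w)\,\Phi(w-v),
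\end{equation}
so that \eqref{eq:inner} reads
\[
\langle\phi_v,\phi_w\rangle=\sum_{l\in\Z^n}\overline{\omega(v,l)}\,\omega(v+l,w)\,\Phi(w-v-l)\,U_l .
\]
This formula has two consequences. First, the series converges absolutely and locally uniformly in $(v,w)$. So $\langle\phi_v,\phi_w\rangle$ is norm continuous in $(v,w)$, and therefore $v\mapsto\phi_v$ is continuous from $D$ to $\E$. Second, $\omega$ and $\Phi$ are $F$-invariant, so replacing $(v,w,l)$ by $(Wv,Ww,Wl)$ gives
\begin{equation}\label{eq:equiv}
\langle\phi_{Wv},\phi_{Ww}\rangle=\alpha_W\big(\langle\phi_v,\phi_w\rangle\big),\qquad W\in F.
\end{equation}

\subsection{Resolution of the identity}
Let $\Omega=[0,1]^{2p}\times0$. Its translates by $\Z^n$ tile $D$ up to null sets. Define bounded $A_\theta$-linear operators on $\E$ by $\Theta_v\xi=\phi_v\langle\phi_v,\xi\rangle$. They depend norm continuously on $v$.

\begin{proposition}\label{prop:resolution}
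We have $\kappa\int_\Omega\Theta_v\,dv=\id_\E$.
\end{proposition}

\begin{proof}
Call the left side $P$, and let $f\in\mathscr S(M)$. By \eqref{eq:inner} and \eqref{eq:move},
\[
\Tr\langle f,\Theta_vf\rangle=\Tr\big(\langle\phi_v,f\rangle^*\langle\phi_v,f\rangle\big)=\sum_{l\in\Z^n}|(\phi_{v+l}\,|\,f)|^2 .
\]
We integrate over $\Omega$, substitute $(a_1,b_1)=T_{11}v_1$, whose Jacobian is $\kappa$, and apply Plancherel's theorem in $b_1$:
\begin{align*}
\Tr\langle f,Pf\rangle=\kappa\int_D|(\phi_v\,|\,f)|^2\,dv
&=\sum_{v_2\in\Z^q}\iint\Big|\int e(-y\cdot b_1)\,\overline{\gamma(y-a_1)}\,f(y,v_2)\,dy\Big|^2db_1\,da_1\\
&=\sum_{v_2\in\Z^q}\iint|\gamma(y-a_1)|^2\,|f(y,v_2)|^2\,dy\,da_1=\Tr\langle f,f\rangle .
\end{align*}
By polarisation and density, $\Tr\langle\eta,P\xi-\xi\rangle=0$ for all $\xi,\eta\in\E$. Now take $\eta=P\xi-\xi$ and use that $\Tr$ is faithful.
\end{proof}

Approximating the integral by Riemann sums, and elements of $A_\theta$ by finite sums of the $U_l$, we see from \eqref{eq:move} that \emph{the linear span of the coherent states is dense in $\E$}. Moreover, some Riemann sum $S=\sum_{i=1}^k c_i\Theta_{u_i}$, with $u_i\in\Omega$, satisfies $\|S-\id_\E\|<1$ and so is invertible. Putting $\zeta_i=\phi_{u_i}$ and $\eta_i=c_iS^{-1}\zeta_i$, we obtain
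\begin{equation}\label{eq:dual}
\xi=S^{-1}S\xi=\sum_{i=1}^k\eta_i\langle\zeta_i,\xi\rangle,\qquad\xi\in\E.
\end{equation}

\subsection{The extended module}

\begin{theorem}\label{thm:extend}
The action of $A_\theta$ on $\E$ extends to an action of $B=A_\theta\rtimes F$ with $\phi_v\delta_W=\phi_{W^{-1}v}$. With this action, $\E$ is a finitely generated projective $B$-module.
\end{theorem}

\begin{proof}
Let $W\in F$. If $\xi=\sum\lambda_r\phi_{w_r}$ is a finite linear combination of coherent states and $\xi'=\sum\lambda_r\phi_{Ww_r}$, then $\langle\xi',\xi'\rangle=\alpha_W(\langle\xi,\xi\rangle)$ by \eqref{eq:equiv}. Hence $\xi\mapsto\xi'$ is well defined and isometric, and it extends to a linear isometry $\Gamma_W$ of $\E$. The identities
\[
\Gamma_{\id}=\id_\E,\qquad\Gamma_V\Gamma_W=\Gamma_{VW},\qquad \Gamma_W(\xi a)=\Gamma_W(\xi)\,\alpha_W(a)
\]
need only be checked for $\xi=\phi_v$ and $a=U_l$. There the first two are clear, and the third follows from \eqref{eq:move} because $\omega(Wv,Wl)=\omega(v,l)$. They say precisely that $\xi\cdot a\delta_W=\Gamma_{W^{-1}}(\xi a)$ defines a $B$-module structure.

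For projectivity we average \eqref{eq:dual} over $F$, as in Maschke's theorem. Define $\mu\colon B^k\to\E$ and $\iota\colon\E\to B^k$ by
\begin{equation}\label{eq:split}
\mu(b_1,\dots,b_k)=\sum_i\eta_ib_i,\qquad \iota(\xi)_i=\frac1N\sum_{W\in F}\langle\zeta_i,\xi\delta_W^{-1}\rangle\,\delta_W .
\end{equation}
Clearly $\mu$ is $B$-linear. So is $\iota$. Indeed, $\iota(\xi\delta_V)=\iota(\xi)\delta_V$ by reindexing the sum, and $\iota(\xi a)=\iota(\xi)a$ because $a\delta_W^{-1}=\delta_W^{-1}\alpha_W(a)$ and $\alpha_W(a)\delta_W=\delta_Wa$. By \eqref{eq:dual},
\[
\mu\iota(\xi)=\frac1N\sum_{W\in F}(\xi\delta_W^{-1})\,\delta_W=\xi .
\]
Thus $\E$ is a direct summand of $B^k$.
\end{proof}

\section{The trace and some applications}\label{sec:trace}

\subsection{Computation of the trace}

\begin{theorem}\label{thm:trace}
The $B$-module of Theorem~\ref{thm:extend} has trace $\kappa/N$.
\end{theorem}

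\begin{proof}
The module is represented by the idempotent $\iota\mu\in\mathrm M_k(B)$, whose diagonal entries are $\iota(\eta_i)_i$. By \eqref{eq:split}, its trace is $\frac1N\sum_i\Tr\langle\zeta_i,\eta_i\rangle$. Using Proposition~\ref{prop:resolution}, then the trace property, and then \eqref{eq:dual}, we find
\begin{align*}
\sum_i\Tr\langle\zeta_i,\eta_i\rangle
&=\kappa\int_\Omega\sum_i\Tr\big(\langle\zeta_i,\phi_v\rangle\langle\phi_v,\eta_i\rangle\big)\,dv\\
&=\kappa\int_\Omega\Tr\Big\langle\phi_v,\sum_i\eta_i\langle\zeta_i,\phi_v\rangle\Big\rangle\,dv
=\kappa\int_\Omega(\phi_v\,|\,\phi_v)\,dv=\kappa.\qedhere
\end{align*}
\end{proof}

This proves Theorem~\ref{thm:B}. Since the range of $\Tr^F$ on $\K_0$ is a group, it contains both numbers $\pm\frac1N\pf(M_I^\theta)$. Together with Lemma~\ref{lem:condition}, this proves Theorem~\ref{thm:A}.

\subsection{Ranges of the canonical traces}
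Theorem~\ref{thm:B} does not ask for an invariant complement of $\R^I$. It therefore applies to every invariant sublattice of even rank.

\begin{corollary}\label{cor:sublattice}
Let $F\subset\Sp(n,\Z,\theta)$ have finite order $N$, and let the columns of the $n\times2p$ matrix $H$ form a basis of an $F$-invariant subgroup $L\subset\Z^n$. Then $\frac1N\pf(H^t\theta H)\in\Tr^F(\K_0(A_\theta\rtimes F))$.
\end{corollary}

\begin{proof}
We may assume that the pfaffian is non-zero. The subgroup $\R L\cap\Z^n$ is an invariant direct summand of $\Z^n$. After a change of basis we may suppose that it is $\Z^{2p}\times0$. Then $\pf(H^t\theta H)=\det(H_1)\pf(\theta_{11})$, where $H_1$ is the integer matrix formed by the first $2p$ rows of $H$. Now apply Theorem~\ref{thm:B}.
\end{proof}

\begin{example}[the flip, and dimension two]
Suppose that $F=\{\pm\id\}$, or that $n=2$ and $F\subset\mathrm{SL}(2,\Z)$ is finite. Then every $\R^I$ is invariant. The projection $\frac1N\sum_W\delta_W$ has trace $\frac1N$, so Theorem~\ref{thm:B} and \eqref{eq:elliott} show that the range of $\Tr^F$ contains $\frac1N\Tr(\K_0(A_\theta))$. Conversely, the regular representation embeds $A_\theta\rtimes F$ in $\mathrm M_N(A_\theta)$ and identifies $\Tr^F$ with the normalised trace. We recover the formula
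\[
\Tr^F(\K_0(A_\theta\rtimes F))=\tfrac1N\Tr(\K_0(A_\theta))
\]
of \cite{ELPW10} and \cite{Cha23}.
\end{example}

\begin{example}[permutation actions]
Let $\theta$ be the direct sum of $m\geq2$ copies of $\left(\begin{smallmatrix}0&t\\-t&0\end{smallmatrix}\right)$, and let the symmetric group $F=\mathcal S_m$ permute the summands of $(\Z^2)^m$. Apply Corollary~\ref{cor:sublattice} to the whole lattice and to the diagonal copy of $\Z^2$. It shows that $t^m/m!$ and $t/(m-1)!$ lie in the range of $\Tr^F$. For $m\ge3$ the group is not cyclic, so Theorem~\ref{thm:A} does not apply.
\end{example}

\end{document}
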